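\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Nearby cycles and the metric Zariski conjecture]{Nearby cycles, local monodromy and the metric Zariski multiplicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two criteria for the degree of a homogeneous hypersurface to be determined by its embedded topology. The first uses the minimal polynomial of the monodromy on nearby cycles. The second is an exact equidistribution law for the local monodromy eigenvalues. Both allow singular loci of any dimension and Milnor fibers of Euler characteristic zero. We deduce the metric Zariski multiplicity conjecture, in every dimension, for germs whose tangent cones have determinantal or Pfaffian singularities. The general conjecture is not settled here.
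\end{abstract}

\maketitle

\section{Introduction}

Let $f,f':(\C^n,0)\to(\C,0)$ be reduced holomorphic germs. Zariski \cite{Z} asked whether $V(f)$ and $V(f')$ have the same multiplicity when a homeomorphism germ of $(\C^n,0)$ maps one onto the other. Counterexamples were announced recently in \cite{O1}, \cite{O2}. The \emph{metric Zariski multiplicity conjecture} predicts a positive answer when the homeomorphism is bi-Lipschitz.

By work of Sampaio \cite{S16} and Fernandes--Sampaio \cite{FS}, it is enough to compare the degrees of two irreducible homogeneous polynomials. If the Milnor fiber of one of them has nonzero Euler characteristic, then the Lefschetz numbers of the monodromy determine the degree, see \cite{FS}, \cite{S26}. If it is zero, all these Lefschetz numbers vanish. This happens for the generic determinant.

The conjecture is known in multiplicity two \cite{FJS}. Sampaio \cite{S26} proved it when every component of the tangent cone has a singular locus of dimension at most two, and hence for $n\le4$. His proof recovers the degrees of the singular strata from the topology. For larger strata this step is not available, because the degree of a cone of dimension three or more is not a bi-Lipschitz invariant in higher codimension \cite{BFSV}. In this paper we give two criteria which do not involve the degrees of the strata.

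\subsection{Main result}

Let $P$ be a homogeneous polynomial of degree $d\ge1$ on $\C^n$, with zero sets $V\subset\C^n$ and $Z\subset\PP^{n-1}$. For $x\in V$ let $F_x$ be the Milnor fiber and $T_x$ the local monodromy. Let $\psi_P$ be the perverse sheaf of nearby cycles on $V$, with its monodromy $T$. Put
\[
 \delta(P)=\text{the degree of the minimal polynomial of $T$ on }\psi_P|_{V\setminus\{0\}}.
\]
Let $H^j(F_x)_\lambda$ be the generalized $\lambda$-eigenspace of $T_x$. The function
\[
 e_\lambda(x)=\sum_j(-1)^j\dim H^j(F_x)_\lambda
\]
on $V\setminus\{0\}$ descends to a constructible function on $Z$. Define
\[
 A_P(\lambda)=\int_Z e_\lambda\,d\chi,\qquad
 \Lambda(P)=\sum_\lambda A_P(\lambda)=\int_Z\chi(F_x)\,d\chi .
\]
These invariants only involve the singularities away from the origin.

\begin{theorem}\label{thm:main}
Let $P,Q$ be irreducible homogeneous polynomials on $\C^n$ of degrees $d,e$. Suppose a homeomorphism $\Psi$ of $\C^n$ fixes $0$ and maps $V(P)$ onto $V(Q)$. Then $\delta(P)=\delta(Q)$ and $A_P=A_Q$. If $d\ne e$ and $g=\gcd(d,e)$, the following statements hold.
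\begin{enumerate}
\item We have
\[
 \max(d,e)\le\delta(P)+g.
\]
In particular $\min(d,e)\le\delta(P)$ and $\max(d,e)\le2\delta(P)$.
\item Let $I$ be an open arc of the unit circle with endpoints in $(\mu_d\cup\mu_e)\setminus\mu_g$, and let $|I|$ be its length divided by $2\pi$. Then
\[
 \sum_{\lambda\in I}A_P(\lambda)=\Lambda(P)\,|I|.
\]
In particular, if $\Lambda(P)\ne0$, then $A_P(\lambda)\ne0$ for at least $d+e-2g$ values of $\lambda$.
\end{enumerate}
\end{theorem}

To state the applications, we define two families of \emph{models}.
\begin{itemize}
\item A model of type I is a product, in disjoint sets of variables, of determinants of generic square matrices, Pfaffians of generic skew-symmetric matrices, and quadratic forms of even rank at least $4$.
\item A model of type II is the determinant of a generic symmetric matrix, or a quadratic form of odd rank at least $3$.
\end{itemize}
A model need not involve all the variables. Determinants of size one are allowed, so normal crossings are of type I. We call a hypersurface cone \emph{locally determinantal} if its germs at nonzero points are analytically isomorphic to zero sets of models, all of the same type.

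\begin{theorem}\label{thm:family}
Let $n\ge2$.
\begin{enumerate}
\item Let $f,f':(\C^n,0)\to(\C,0)$ be reduced germs, and suppose a bi-Lipschitz homeomorphism germ of $(\C^n,0)$ maps $V(f)$ onto $V(f')$. If each irreducible component of the tangent cone of $V(f)$ is locally determinantal, then $V(f)$ and $V(f')$ have the same multiplicity.
\item Let $P,Q,\Psi$ be as in Theorem \ref{thm:main}. Suppose that $P$ is bihomogeneous of bidegree $(a,b)$ with $a,b\ge1$, and that $\Lambda(P)\ne0$. Then $\deg Q$ divides $\deg P$. If $\deg P$ is prime, the two degrees are equal.
\end{enumerate}
\end{theorem}

Nothing is assumed about the singularities of $f'$ or $Q$, or about the higher order terms of $f$.

\begin{remark}
These are partial results. The metric Zariski conjecture remains open, already for $n=5$. Theorem \ref{thm:main} shows that in a counterexample the local monodromy away from the origin has to be complicated in comparison with the degree.
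\end{remark}

\subsection{Convention}
Cohomology has complex coefficients and is not reduced. We write $\mu_m$ for the group of $m$th roots of unity and $\{\theta\}$ for the fractional part of $\theta$. The monodromy is defined over $\Q$ and its eigenvalues are roots of unity. So none of our invariants changes if $T$ is replaced by $T^{-1}$.

\subsection{Outline}
Section \ref{sec:nearby} contains the facts on nearby cycles that we need. In \S\ref{sec:invariants} we bound the degree of a single polynomial by its monodromy and prove an identity for fractional parts. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}. The two parts of Theorem \ref{thm:family} are proved in \S\ref{sec:torus} and \S\ref{sec:det}.

\section{Nearby cycles and A'Campo's formula}\label{sec:nearby}

In this section and the next, $P$ is any homogeneous polynomial of degree $d\ge1$, possibly reducible or nonreduced. Put $M=\C^n\setminus V$, $U=\PP^{n-1}\setminus Z$ and $F=P^{-1}(1)$. The Milnor fiber $F_0$ is homotopy equivalent to $F$. The map $F\to U$ is a cyclic covering of degree $d$ whose deck group is generated by the monodromy. Thus $T_0^d=1$ and $\chi(F)=d\chi(U)$.

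Let $i:V\to\C^n$ and $j:M\to\C^n$ be the inclusions. Let $p:\widetilde M\to M$ be the pullback of the universal covering of $\C^*$ by $P$. Then
\[
 \psi_P=i^*R(j\circ p)_*\C\,[n-1],
\]
and $T$ is induced by the deck transformation. This complex is perverse, and its stalk at $x$ computes $H^*(F_x)$ with the action of $T_x$. We refer to \cite{D} for the general properties of perverse sheaves and of nearby and vanishing cycles.

\begin{lemma}\label{lem:kernel}
For each $\lambda\in\C^*$ there is a rank one local system $L_\lambda$ on $M$ such that the perverse sheaf $i_*\ker(T-\lambda\mid\psi_P)$ embeds in $j_!L_\lambda[n]$.
\end{lemma}
\begin{proof}
The map $T-\lambda$ is surjective on $p_*\C$, and its kernel $L_\lambda$ has rank one. Hence the cone of $T-\lambda$ on $\psi_P$ is $i^*Rj_*L_\lambda[n]$. Its pushforward by $i$ is the cone of $j_!L_\lambda[n]\to Rj_*L_\lambda[n]$. This is a map of perverse sheaves because $j$ is affine. Taking perverse cohomology in degree $-1$ identifies the kernels of the two maps.
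\end{proof}

For $n\ge2$, fix a log resolution $\pi:Y\to\PP^{n-1}$ of $Z$ which is an isomorphism over $U$. Write the pullback of the divisor of $P$ as $\sum N_iE_i$. Put $E=\sum E_i$ and $E_i^\circ=E_i\setminus\bigcup_{k\ne i}E_k$. A'Campo's formula \cite{AC} says that for $x\in Z$,
\begin{equation}\label{eq:AC}
 e_\lambda(x)=\sum_{i:\ \lambda^{N_i}=1}\chi\bigl(E_i^\circ\cap\pi^{-1}(x)\bigr).
\end{equation}
Integrating over $Z$ gives
\begin{equation}\label{eq:A}
 A_P(\lambda)=\sum_{i:\ \lambda^{N_i}=1}\chi(E_i^\circ),\qquad
 \Lambda(P)=\sum_iN_i\chi(E_i^\circ).
\end{equation}

We also use the logarithmic Gauss--Bonnet formula. For a simple normal crossing divisor $D=\sum D_i$ on $Y$ it gives
\begin{equation}\label{eq:GB}
 c_{n-1}(T_Y(-\log D))=\chi(Y\setminus D),\qquad
 c_{n-2}(T_Y(-\log D))\cdot D_i=\chi(D_i^\circ).
\end{equation}
The second equality is the first one applied to $D_i$, since $T_Y(-\log D)|_{D_i}$ is an extension of the logarithmic tangent bundle of $D_i$ by $\OO_{D_i}$.

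\section{The invariants of a homogeneous polynomial}\label{sec:invariants}

\subsection{A bound for the degree}

Let $\delta_0(P)$ be the degree of the minimal polynomial of $T$ on the whole of $\psi_P$.

\begin{theorem}\label{thm:degree}
We have $d\le\delta_0(P)$.
\end{theorem}
\begin{proof}
We use induction on $n$. If $n=1$, then $T$ is a cyclic permutation of $d$ points, and $\delta_0(P)=d$.

Let $n\ge2$. Choose a Whitney stratification of $\PP^{n-1}$ compatible with $Z$. Its pullback, together with the origin, stratifies $\C^n$. After a refinement, $i_*\psi_P$ and all $j_!L_\lambda[n]$ are constructible for this stratification, and so are their perverse subquotients. Let $\ell$ be a general linear form. We write $H$ for its zero set, both in $\C^n$ and in $\PP^{n-1}$.

Let $\mathcal F$ be a perverse sheaf which is constructible for this stratification. Since $H$ is transverse to the strata outside the origin, the perverse vanishing cycles of $\mathcal F$ along $\ell$ are supported at the origin. They form a vector space $\Phi(\mathcal F)$, and the functor $\Phi$ is exact. The strata are cones, so
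\begin{equation}\label{eq:Phi}
 \dim\Phi(\mathcal F)=\chi(\mathcal F_0)-\int_{\{\ell=1\}}\chi(\mathcal F_x)\,d\chi .
\end{equation}
Put $\gamma=(-1)^{n-1}\chi(U\setminus H)$. This is the polar degree of \cite{DP}. By \eqref{eq:Phi},
\begin{equation}\label{eq:gamma}
 \dim\Phi(j_!L_\lambda[n])=\gamma\quad\text{for every }\lambda .
\end{equation}

The divisor $E+\pi^*H$ has simple normal crossings, and $\sum N_iE_i$ is linearly equivalent to $d\,\pi^*H$. Apply \eqref{eq:GB} with $D=E+\pi^*H$. Together with \eqref{eq:AC}, this gives
\[
 \int_{Z\setminus H}\chi(F_x)\,d\chi
 =\sum_iN_i\,\chi(E_i^\circ\setminus\pi^{-1}H)=d\,\chi(U\cap H).
\]
Hence \eqref{eq:Phi} gives
\begin{equation}\label{eq:dgamma}
 \dim\Phi(i_*\psi_P)=(-1)^{n-1}\bigl(d\chi(U)-d\chi(U\cap H)\bigr)=d\gamma .
\end{equation}

Suppose $\gamma>0$. By Lemma \ref{lem:kernel}, \eqref{eq:gamma} and the exactness of $\Phi$, each eigenspace of $T$ on $\Phi(i_*\psi_P)$ has dimension at most $\gamma$. So there are at most $\gamma$ Jordan blocks with a given eigenvalue $\lambda$. The size of each is at most the multiplicity of $\lambda$ in the minimal polynomial of $T$ on $\psi_P$. Summing over $\lambda$ and using \eqref{eq:dgamma}, we get $d\gamma\le\gamma\,\delta_0(P)$.

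Suppose $\gamma=0$. By L\^e's theorem \cite{Le}, $F$ is obtained from $F\cap H$, up to homotopy, by attaching cells of dimension $n-1$. Their number is $(-1)^{n-1}\chi(F\setminus H)=d\gamma=0$. So the $T$-equivariant base change map
\[
 \psi_P|_{V\cap H}[-1]\longrightarrow\psi_{P|_H}
\]
is an isomorphism at the origin. It is an isomorphism elsewhere by transversality. Thus $\delta_0(P|_H)\le\delta_0(P)$, and $d\le\delta_0(P|_H)$ by induction.
\end{proof}

Let $\varepsilon(P)$ be the number of distinct eigenvalues of $T_0$ on $H^{n-1}(F)$.

\begin{proposition}\label{prop:origin}
We have $\delta_0(P)\le\delta(P)+\varepsilon(P)$. Consequently
\begin{equation}\label{eq:bound}
 d\le\delta(P)+\varepsilon(P).
\end{equation}
\end{proposition}
\begin{proof}
Let $q$ be the minimal polynomial of $T$ on $\psi_P|_{V\setminus\{0\}}$. The image of $q(T):\psi_P\to\psi_P$ is a perverse quotient of $\psi_P$ supported at the origin. It is therefore a $T$-equivariant quotient of the stalk $\mathcal H^0(\psi_P)_0=H^{n-1}(F)$. Since $T_0$ has finite order, its minimal polynomial $r$ on $H^{n-1}(F)$ has degree $\varepsilon(P)$. Then $r(T)q(T)=0$ on $\psi_P$.
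\end{proof}

\subsection{An identity for fractional parts}

For $n\ge2$ and $\theta\in\mathbb R$ define
\[
 B_P(\theta)=\sum_i\chi(E_i^\circ)\Bigl(\{N_i\theta\}-\frac12\Bigr).
\]
This function has period one and mean zero, and it is continuous from the right. By \eqref{eq:A} it is piecewise linear of slope $\Lambda(P)$, and its jump at $\theta$ is $-A_P(e^{2\pi i\theta})$. In particular $B_P$ is determined by $A_P$. Moreover
\begin{equation}\label{eq:odd}
 B_P(\theta)+B_P(-\theta)=-A_P(e^{2\pi i\theta}).
\end{equation}

The next proof expands a $\chi_y$-genus at $y=-1$, as Libgober--Wood do in \cite{LW}. First moments of Hodge numbers of this kind also appear in the work of Maillot--Roessler on the Gross--Deligne conjecture \cite{MR}.

\begin{theorem}\label{thm:fractional}
Let $0<k<d$, and suppose $\lambda=e^{2\pi ik/d}$ is not an eigenvalue of $T_0$ on $H^*(F)$. Then $B_P(k/d)=0$ and $A_P(\lambda)=0$.
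\end{theorem}
\begin{proof}
Consider the line bundle
\[
 \mathcal M=\pi^*\OO(-k)\otimes\OO_Y\Bigl(\sum_i\lfloor kN_i/d\rfloor E_i\Bigr),
 \qquad c_1(\mathcal M)=-\sum_i\{kN_i/d\}E_i .
\]
Its logarithmic de Rham complex computes the eigenspace of $H^*(F)$ for $\lambda$ or $\lambda^{-1}$, depending on the convention. Its Hodge spectral sequence degenerates at $E_1$, see \cite[\S3]{EV}. Both eigenspaces are zero, so
\[
 H^q(Y,\Omega_Y^p(\log E)\otimes\mathcal M)=0\quad\text{for all }p,q.
\]

Put $N=n-1$ and $\tau(w)=w/(1-e^{-w})$. Let $x_1,\dots,x_N$ be the Chern roots of $T_Y(-\log E)$, and let $c_j$ be its Chern classes. The quotient $T_Y/T_Y(-\log E)$ is $\bigoplus\OO_{E_i}(E_i)$, so the Todd class of $Y$ is $\prod\tau(x_a)\prod\tau(E_i)$. For a formal variable $z$, the Riemann--Roch theorem gives
\[
 0=\sum_p(-e^{-z})^p\chi(\Omega^p_Y(\log E)\otimes\mathcal M)
 =\int_Y\prod_{a=1}^N(z+x_a)\cdot G,
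\]
where
\[
 G=e^{c_1(\mathcal M)}\prod_i\tau(E_i)\prod_a\frac{\tau(x_a)}{\tau(x_a+z)}
 =1+\Bigl(c_1(\mathcal M)+\frac E2-\frac{Nz}2\Bigr)+\cdots .
\]
The omitted terms have total degree at least two, where $z$ has degree one. The constant term in $z$ gives $c_N=0$. The coefficient of $z$ then gives
\[
 c_{N-1}\cdot\Bigl(c_1(\mathcal M)+\frac E2\Bigr)=0.
\]
By \eqref{eq:GB} this says $B_P(k/d)=0$. The same argument applies to $d-k$, and \eqref{eq:odd} gives $A_P(\lambda)=0$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We may assume $n\ge2$.

\subsection{Topological invariance}

Since $P$ is irreducible, the map $P_*:H_1(M,\Z)\to H_1(\C^*,\Z)$ is an isomorphism. So $\widetilde M$ is the maximal abelian covering of $M$. The same holds for $Q$. Hence $\Psi$ lifts to these coverings and induces an isomorphism
\begin{equation}\label{eq:iso}
 \psi_P\simeq\Psi^*\psi_Q
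\end{equation}
which carries $T$ to $T^{\pm1}$. It follows that $\delta(P)=\delta(Q)$ and $\delta_0(P)=\delta_0(Q)$. It also follows that the functions $e_\lambda$ of $P$ and $Q$ correspond under $\Psi$.

The map $\Psi$ need not descend to $\PP^{n-1}$. The equality $A_P=A_Q$ is therefore not immediate, and we deduce it from the next lemma. For the characteristic function of a hypersurface the lemma is in \cite{FJS}, see also \cite{S26}.

\begin{lemma}\label{lem:integral}
Let $\alpha,\alpha'$ be constructible functions on $\PP^{n-1}$ whose pullbacks to $\C^n\setminus\{0\}$ correspond under $\Psi$. Then $\int\alpha\,d\chi=\int\alpha'\,d\chi$.
\end{lemma}
\begin{proof}
The closures of the supports of the two pullbacks are algebraic cones, and $\Psi$ maps one onto the other. Let $X$ be an irreducible component of the first. Homeomorphisms of complex analytic sets preserve irreducible components \cite[Lemma A.8]{GL}, so $X'=\Psi(X)$ is a component of the second.

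Let $\iota_X$ be the function on $\PP(X)$ given by the Euler characteristic of local intersection cohomology. Its generic value is $1$, and its integral is $\sum(-1)^jb_j$, where $b_j=\dim IH^j(\PP(X))$. The Gysin sequence and the hard Lefschetz theorem \cite{BBD} give
\[
 \dim IH^j(X\setminus\{0\})=b_j-b_{j-2}\qquad(j\le\dim\PP(X)).
\]
With Poincar\'e duality, these numbers determine all the $b_j$. Intersection cohomology is a topological invariant \cite{GM}. Hence the pullbacks of $\iota_X$ and $\iota_{X'}$ correspond under $\Psi$, and the two functions have equal integrals.

Let $c$ be the generic value of $\alpha$ on $\PP(X)$. Replace $\alpha$ by $\alpha-c\iota_X$ and $\alpha'$ by $\alpha'-c\iota_{X'}$. The closure of the support of $\alpha$ becomes strictly smaller, and we finish by Noetherian induction.
\end{proof}

From now on $d\ne e$. By \eqref{eq:iso} the monodromies of $P$ and $Q$ at the origin have the same eigenvalues. These lie in $\mu_d\cap\mu_e=\mu_g$.

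\subsection{The minimal polynomial criterion}

We have $\varepsilon(P)\le g$ and $\varepsilon(Q)\le g$. Applying \eqref{eq:bound} to both polynomials gives $\max(d,e)\le\delta(P)+g$. Since $d$ and $e$ are distinct multiples of $g$, we have $\min(d,e)\le\max(d,e)-g$ and $2g\le\max(d,e)$. This proves (1).

\subsection{The equidistribution criterion}

Since $A_P=A_Q$, we have $B_P=B_Q$. Put $S=(\mu_d\cup\mu_e)\setminus\mu_g$. Theorem \ref{thm:fractional}, applied to $P$ and to $Q$, shows that
\[
 B_P(\theta)=0\quad\text{and}\quad A_P(e^{2\pi i\theta})=0
 \qquad\text{whenever }e^{2\pi i\theta}\in S .
\]
Let $I$ correspond to the interval $(\theta_1,\theta_2)$. Adding up the slope and the jumps of $B_P$, we get
\[
 0=B_P(\theta_2)-B_P(\theta_1)=\Lambda(P)(\theta_2-\theta_1)-\sum_{\lambda\in I}A_P(\lambda).
\]
The set $S$ cuts the circle into $d+e-2g$ open arcs. If $\Lambda(P)\neq0$, each of them contains some $\lambda$ with $A_P(\lambda)\ne0$. This proves (2).\qed

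\section{Torus actions and bihomogeneous polynomials}\label{sec:torus}

\subsection{The proof of (2) in Theorem \ref{thm:family}}

We use the following standard fact, see for instance \cite[Proposition 5.1]{J}. If a $\C^*$-action fixes a point $v$ and $P$ has weight $q\ne0$ for this action, then $T_v^{|q|}=1$.

Write $P=P(x,y)$, of degree $a$ in $x$ and $b$ in $y$, so that $d=a+b$. Scaling $y$ gives a $\C^*$-action on $Z$ which preserves each $e_\lambda$. Nontrivial orbits have Euler characteristic zero. So $A_P(\lambda)$ is the integral of $e_\lambda$ over the fixed locus $\{y=0\}\sqcup\{x=0\}$.

At a point $v=(x,0)$, scaling $y$ gives $T_v^b=1$. At a point $v=(0,y)$, scaling $x$ gives $T_v^a=1$. Hence $A_P$ is supported on $\mu_a\cup\mu_b$, whatever the other singularities of $Z$ are. This set has at most $d-1$ elements.

If $e\ne d$, Theorem \ref{thm:main}(2) gives $d+e-2g\le d-1$. So $e<2g$, which forces $e=g$. Thus $e$ divides $d$. Finally, $e=1$ would give $d\le\delta_0(P)=\delta_0(Q)=1$ by Theorem \ref{thm:degree}, which is impossible. So $e=d$ when $d$ is prime.\qed

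\subsection{An example}

Let $a,b\ge2$ with $a+b$ prime, let $r\ge3$, and put
\[
 P=x_1^ay_1^b+\dots+x_r^ay_r^b .
\]
The singular locus has dimension $r$. By the Thom--Sebastiani theorem, $F$ is homotopy equivalent to a join of $r$ circles, that is, to $S^{2r-1}$. So $\chi(F)=0$ and all Lefschetz numbers vanish.

The diagonal torus preserving $Z$ fixes only the $2r$ coordinate points. At the point $x_i=1$ the Milnor fiber is the join of $b$ points with $S^{2r-3}$, which has Euler characteristic $b$. At $y_i=1$ the Euler characteristic is $a$. Thus $\Lambda(P)=r(a+b)\ne0$. Every irreducible homogeneous hypersurface with the same embedded topological type as $V(P)$ therefore has degree $a+b$.

\section{Cones with determinantal singularities}\label{sec:det}

\subsection{The monodromy of the models}

Define
\[
 q_m(t)=\begin{cases}(t-1)^m&\text{for type I},\\
 (t-1)^{\lceil m/2\rceil}(t+1)^{\lfloor m/2\rfloor}&\text{for type II}.\end{cases}
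\]
For each type, $q_m$ has degree $m$ and divides $q_{m+1}$.

\begin{lemma}\label{lem:models}
If $h$ is a model of degree $m$, then $q_m(T)=0$ on $\psi_h$.
\end{lemma}
\begin{proof}
Let $b(s)$ be the Bernstein--Sato polynomial of $h$. We use the $\mathcal D$-module description of nearby cycles \cite{BB}. For $k\gg0$, the generalized eigenspace of $T$ for $e^{2\pi i\alpha}$ corresponds to the generalized $\alpha$-eigenspace of $s$ on
\[
 \mathcal D[s]h^{s-k}/\mathcal D[s]h^{s+k},
\]
with $T^{\pm1}=e^{2\pi is}$. This module is killed by $\prod_{j=-k}^{k-1}b(s+j)$. Hence $\psi_h$ is killed by $\prod_\beta(T-e^{2\pi i\beta})$, where $\beta$ runs over the roots of $b$ with multiplicity.

For the generic determinant, the Pfaffian and the symmetric determinant of degree $m$, the Cayley identities \cite{CSS} show that $b(s)$ divides
\[
 \prod_{j=1}^m(s+j),\qquad\prod_{j=1}^m(s+2j-1),\qquad\prod_{j=1}^m\Bigl(s+\frac{j+1}2\Bigr),
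\]
respectively. For a quadratic form of rank $r$ it divides $(s+1)(s+r/2)$. For a product in disjoint variables it divides the product of the polynomials of the factors. The lemma follows.
\end{proof}

By the Schur complement, the germ of the zero set of a model at any point is the zero set of a model of the same type. The irreducible factors of a model are also models of that type. So the irreducible components of a model are locally determinantal.

\subsection{The proof of (1) in Theorem \ref{thm:family}}

We first recall the reduction to cones, \cite[Theorem 3.2]{S16} and \cite[Proposition 1.6]{FS}. There is a bi-Lipschitz homeomorphism $\Psi$ of $\C^n$ which fixes $0$ and maps the components $X_i$ of the tangent cone of $V(f)$ onto the components $X_i'$ of the tangent cone of $V(f')$. The two multiplicities are $\sum k_i\deg X_i$ and $\sum k_i\deg X'_i$, with the same positive integers $k_i$.

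We argue by induction on the multiplicity of $f$. Let $V=V(P)$ be one of the $X_i$ and let $V'=V(Q)=\Psi(V)$, with $P,Q$ irreducible of degrees $d,e$. We must show $d=e$. If $d=1$, then $e\le\delta_0(Q)=\delta_0(P)=1$ by Theorem \ref{thm:degree}. So assume $d\ge2$.

The points of multiplicity $d$ on $V$ form a linear subspace $W$, and $P$ is invariant under translation by $W$. Let $m<d$ be the largest multiplicity of a point of $V\setminus W$, attained at $x$.

\subsubsection{We have $e>m$}
The germ $(V,x)$ is the zero set of a model of degree $m$, so the induction hypothesis applies to it. Hence $V'$ has multiplicity $m$ at $\Psi(x)$, and $e\ge m$.

Suppose $e=m$. Then translation by $\Psi(x)$ preserves $V'$. So the germs $(V,x)$, $(V',\Psi(x))$, $(V',0)$ and $(V,0)$ are all ambiently bi-Lipschitz equivalent. The induction hypothesis for $(V,x)$ gives $m=d$, a contradiction.

\subsubsection{The case $W=0$}
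At each nonzero point, $V$ is given by a model of degree at most $m$, and all these models have the same type. By Lemma \ref{lem:models}, $q_m(T)$ vanishes locally on $V\setminus\{0\}$. A morphism of perverse sheaves which vanishes locally is zero. Thus
\[
 \delta(P)\le m<\min(d,e),
\]
and Theorem \ref{thm:main}(1) gives $d=e$.

\subsubsection{The case $W\ne0$}
The germ $(V,0)$ is isomorphic to the germ at a nonzero point of $W$. So after a linear change of coordinates, $V$ is the zero set of an irreducible model of degree $d$. Each of these has points of multiplicity $d-1$, namely the nonzero matrices of least rank or the smooth points of the quadric. Hence $m=d-1$ and $e\ge d$. On the other hand, Theorem \ref{thm:degree} and Lemma \ref{lem:models} give
\[
 e\le\delta_0(Q)=\delta_0(P)\le d .
\]
This completes the proof.\qed

\begin{remark}
The bound \eqref{eq:bound} is sharp in every degree. For the generic determinant of size $d$, Lemma \ref{lem:models} gives $\delta\le d-1$. Scaling one row is an action of weight one, so $T_0=1$ and $\varepsilon\le1$. Therefore equality holds in \eqref{eq:bound}.
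\end{remark}

\end{document}
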